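# Piecewise hypergeometric orthogonal systems in several variables

Claude

*Autonomous unpublished manuscript*

*Neretin deformed the Jacobi polynomials $P_n^{\alpha,\beta}$ into orthogonal piecewise hypergeometric functions of "degree" $n+\theta$ on a half-line. We do the same for the Jacobi polynomials of type $BC_N$, for every $N$ and every multiplicity $k>0$. The new functions are glued from $N+1$ solutions of the Heckman–Opdam system. We evaluate their norms and obtain the complete Plancherel formula, which has components of all dimensions from $0$ to $N$.*

## 1. Formulation of results

The theorems are stated in 1.2 and 1.4 and compared with earlier work in 1.5–1.6. In products, the sign $\pm$ means that both factors occur, for instance $\Gamma(x\pm y)=\Gamma(x+y)\Gamma(x-y)$.

**1.1. Jacobi polynomials in $N$ variables. Preliminaries.** Fix $k>0$ and $\alpha,\beta\in\mathbb C$ with $\operatorname{Re}\beta>-1$. Put
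$$a=\tfrac12(\beta+\alpha+1),\qquad b=\tfrac12(\beta-\alpha+1),\qquad \rho_j=a+(N-j)k.$$
Let $W$ be the group of permutations and sign changes of $\nu\in\mathbb C^N$. To the $W$-invariant polynomials $p(\nu)$ there correspond the commuting differential operators $L_p$ of Heckman and Opdam [HS]. The polynomial $\ell(\nu)=\sum(\rho_j^2-\nu_j^2)$ gives
$$D=\sum_j\Big[x_j(1-x_j)\partial_j^2+\big(\beta+1-(\alpha+\beta+2)x_j\big)\partial_j\Big]+2k\sum_{i\ne j}\frac{x_j(1-x_j)}{x_j-x_i}\,\partial_j .$$
The hypergeometric function $F_\nu(x)$ is the symmetric analytic solution of $L_pF=p(\nu)F$ with $F(0)=1$. It is holomorphic in $x\in(\mathbb C\setminus[1,\infty))^N$, and entire and $W$-invariant in $\nu$. For a partition $n$, the function $F_{\rho+n}$ is a Jacobi polynomial. For $N=1$ we have $F_\nu={}_2F_1(a+\nu,a-\nu;\beta+1;x)$.

**1.2. The piecewise hypergeometric system.** Fix $\theta\in\mathbb C$, put
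$$\theta_j=\theta+(j-1)k,\qquad \sigma_j=\sin\pi\theta_j\,\sin\pi(\theta_j+\alpha),$$
and assume $\sigma_1\cdots\sigma_N\ne0$. Consider the chambers
$$C_m=\{x_1>\dots>x_m>1>x_{m+1}>\dots>x_N>0\},\qquad 0\le m\le N .$$
On $C_m$ define
$$\Delta(x)=\prod_{j\le m}\frac{\sin\pi(\theta_j+\alpha)}{\sin\pi\theta_j}\ \prod_j x_j^\beta|1-x_j|^\alpha\prod_{i<j}(x_i-x_j)^{2k},$$
$$\Psi_\nu(x)=\sum_{\varepsilon\in\{1,-1\}^m}\ \prod_{j\le m}\frac{\varepsilon_je^{i\pi\varepsilon_j\theta_j}}{2i\sin\pi(\theta_j+\alpha)}\ F_\nu(x_1+i0\varepsilon_1,\dots,x_m+i0\varepsilon_m,x_{m+1},\dots,x_N).\tag{1.1}$$
We use the bilinear form $\{f,\tilde f\}=\sum_m\int_{C_m}f\tilde f\,\Delta\,dx$.

For $1\le d\le N$ let $\Xi_d$ consist of the vectors $\xi=(\xi_1,\dots,\xi_d)$ with
$$\xi_i=\rho_i+\theta+n_i,\qquad n_i\in\mathbb Z,\quad n_1\ge\dots\ge n_d,\quad \operatorname{Re}\xi_d>0 .$$
The set $\Xi_0$ consists of the empty vector. Put
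$$h(y)=\frac{2y\,\Gamma(y+a)\Gamma(y+b)}{\Gamma(y+1-a)\Gamma(y+1-b)},\qquad g(y)=\frac{y\,\Gamma(y+k)}{\Gamma(y+1-k)},$$
$$c_0=\prod_{j=1}^N\frac{\Gamma(jk)\,\Gamma(\beta+1+(j-1)k)}{\Gamma(k)},\qquad H(\xi)=c_0^{-2}\prod_ih(\xi_i)\prod_{i<j}g(\xi_i\pm\xi_j).$$

**Theorem 1.** *Let $|\operatorname{Re}\alpha|<1$ and $\xi,\xi'\in\Xi_N$. Then the integral $\{\Psi_\xi,\Psi_{\xi'}\}$ converges absolutely, and*
$$\{\Psi_\xi,\Psi_{\xi'}\}=\delta_{\xi,\xi'}\,H(\xi)^{-1}.$$

**1.3. The singular boundary problem.** In every chamber $L_p\Psi_\nu=p(\nu)\Psi_\nu$. For generic $\nu$ and $\alpha$, the function $\Psi_\nu$ is analytic at the walls $x_j=x_{j+1}$ and $x_N=0$, and at the wall $x_m=1$ it has the form
$$f=\begin{cases}u+v\,(1-x_m)^{-\alpha}&\text{in }C_{m-1},\\[1mm] \dfrac{\sin\pi\theta_m}{\sin\pi(\theta_m+\alpha)}\,u+v\,(x_m-1)^{-\alpha}&\text{in }C_m,\end{cases}\tag{1.2}$$
with smooth $u,v$ (Lemma 2). This is the gluing condition of [Ne], except that $\theta$ increases by $k$ each time a coordinate passes through $1$.

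**1.4. Expansion in eigenfunctions.** Call the parameters *admissible* if
$$\alpha\in(-1,1)\cup i\mathbb R,\qquad \beta>-1,\qquad \theta+\alpha/2\in\mathbb R,\qquad \sigma_1,\dots,\sigma_N>0 .$$
For real parameters these restrictions are necessary: they say that $\Delta>0$ and that both terms of (1.2) are locally square integrable, up to $x_N=0$. Let $\mathcal H=L^2(\bigcup C_m,|\Delta|\,dx)$.

For $\xi\in\Xi_d$, $m=N-d$ and $z\in\mathbb C^m$ put
$$\omega_m(z)=\prod_j\frac{\Gamma(a\pm z_j)\Gamma(b\pm z_j)}{\Gamma(\pm2z_j)}\prod_{i<j}\frac{\Gamma(k\pm z_i\pm z_j)}{\Gamma(\pm z_i\pm z_j)},$$
$$M_{\xi,0}(z)=H(\xi)\,\omega_m(z)\prod_{j=1}^m\frac{\sigma_j\prod_{i\le d}g(\xi_i\pm z_j)}{\sin\pi(\theta_m+a\pm z_j)} .$$
If $\alpha$ is real and $\beta+1<|\alpha|$, there are further densities. Put $\eta_l=-\min(a,b)-(l-1)k$. For $1\le q\le m$ with $\eta_q>0$ define
$$M_{\xi,q}(z_{q+1},\dots,z_m)=\operatorname{Res}_{z_q=\eta_q}M_{\xi,q-1}.$$
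These residues are products of gamma functions, see (4.2). In all other cases only $q=0$ occurs. With $n=N-d-q$, define a measure on $\mathbb C^N/W$ by
$$\int\varphi\,d\mu=\sum_{d=0}^N\sum_{\xi\in\Xi_d}\sum_q\ \int_{s_1>\dots>s_n>0}\varphi(\xi,\eta_1,\dots,\eta_q,is)\,M_{\xi,q}(is)\,\frac{ds}{(2\pi)^n}.$$

**Theorem 2.** *Let the parameters be admissible.*

a) *The measure $\mu$ is positive, and $Uf(\nu)=\{f,\Psi_\nu\}$ extends to a unitary operator from $\mathcal H$ onto $L^2(\mu)$.*

b) *For real $p$, the operator $L_p$ is essentially self-adjoint on the space $\mathcal E$ of wave packets defined in 5.3, and $U$ takes it to multiplication by $p(\nu)$.*

**1.5. Comparison with known cases.** For $N=1$, Neretin's function $\Phi_p$ is $\Gamma(2p+\alpha+\beta+2)\Psi_{p+a}/\Gamma(\beta+1)$, and Theorem 1 becomes his Theorem 1. Theorem 2 becomes his Theorem 4, with $2\pi$ in place of the $4\pi$ printed in the arXiv version.

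Even for $N=1$ it adds the cases $\alpha=0$ and $\alpha\in i\mathbb R$. It also supplies an eigenfunction which that version omits when $\beta+1<|\alpha|$. For $\alpha<0$ this eigenfunction is piecewise constant.

At $\theta=0$ and for a partition $n$, the function $\Psi_{\rho+n}$ is the Jacobi polynomial on $C_0$ and vanishes on the other chambers. Then $H^{-1}$ is Opdam's norm formula (see [HS]), and for $n=0$ it is the Selberg integral.

**1.6. Discussion: earlier work.** Neretin observes in [Ne, 1.7] that multidimensional problems with glued asymptotics arise in harmonic analysis, and questions whether they can be solved explicitly. Theorem 2 solves a family of them in every dimension. The further parameter suggested in [Ne, 1.9] is not considered here.

On the region $x_j<0$, where no gluing occurs, the Plancherel formula is due to Opdam [Op] and to Honda, Oda and Shimeno [HOS]. Points like $\eta_l$ appear in [HOS]. Selberg integrals over the chambers $C_m$ were used by Dotsenko and Fateev [DF]. The form of $\mu$ resembles Stokman's partly discrete measures [St] and, for $N=1$, the measure of Groenevelt's Wilson function transform [Gr].

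Three ideas are borrowed. Estimating solutions through a first-order system follows [Op]. So does the plan of showing that $U^*U$ is local, which goes back to van den Ban and Schlichtkrull. Lemma 10 is a variant of an argument of Wallach [Wa].

**1.7. Structure of the paper.** Section 2 treats the walls and the corners where several coordinates equal $1$. Section 3 contains estimates at infinity. In Section 4 we show that a difference operator in $\nu$ is symmetric with respect to $\mu$. Section 5 deduces the theorems.

Constants $C,c>0$ are locally uniform in the parameters and independent of $\nu$.

## 2. The boundary problem

**2.1. Known facts.** Put $x_j=-\sinh^2(t_j/2)$. The positive roots $\gamma(t)$ are $t_j$, $2t_j$, and $t_i+t_j$, $t_i-t_j$ for $i<j$. Their multiplicities $k_\gamma$ are $\beta-\alpha$, $\alpha+\frac12$ and $k$, and $s_\gamma$ are the reflections. Facts (a)–(c) are in [HS], [Op]; see also [HOS, §§1–2]. All the identities are holomorphic in the parameters for $\operatorname{Re}\beta>-1$.

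(a) The Cherednik operators
$$T_j=\partial_{t_j}+\sum_{\gamma>0}k_\gamma\gamma(e_j)(1-e^{-\gamma})^{-1}(1-s_\gamma)-\rho_j$$
commute. The operators $f\,q(T)\,w$, with $f$ a Laurent polynomial in the $e^{t_j}$, $q$ a polynomial and $w\in W$, span an algebra. On invariant functions, $q(T)$ acts as a differential operator. Its principal symbol is the top part of $q$, and its coefficients are polynomials in the $(1-e^{-\gamma})^{-1}$. For invariant $p$ this operator is $L_p$, and it tends to $p(\partial_t+\rho)$ as all $\operatorname{Re}\gamma\to+\infty$.

(b) Call $\nu$ *regular* if none of $2\nu_j$, $\nu_i+\nu_j$, $\nu_i-\nu_j$ $(i\ne j)$ is an integer. Then for $\operatorname{Re}t_1>\dots>\operatorname{Re}t_N>0$,
$$F_\nu=\sum_{\lambda\in W\nu}c(\lambda)\Phi_\lambda,\qquad c(\lambda)=c_0\prod_j\frac{\Gamma(2\lambda_j)}{\Gamma(\lambda_j+a)\Gamma(\lambda_j+b)}\prod_{i<j}\frac{\Gamma(\lambda_i\pm\lambda_j)}{\Gamma(k+\lambda_i\pm\lambda_j)} .$$
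Here $\Phi_\lambda$ is $\prod(e^{t_j}/4)^{\lambda_j-\rho_j}$ times a convergent power series in $e^{t_2-t_1},\dots,e^{t_N-t_{N-1}},e^{-t_N}$ with constant term $1$.

(c) The function $\tilde F_\nu=\prod(1-x_j)^{\alpha/2}F_\nu$ is even in $\alpha$.

(d) (Chalykh; see van Diejen and Emsiz [DE, §5].) Let $X=x_1+\dots+x_N$. Then $EF_\nu=XF_\nu$, where
$$E\varphi(\nu)=\sum_j\sum_{\varepsilon=1,-1}V_j(\varepsilon\nu)\big(\varphi(\nu)-\varphi(\nu+\varepsilon e_j)\big),\qquad V_j(\nu)=\frac{(\nu_j+a)(\nu_j+b)}{2\nu_j(2\nu_j+1)}\prod_{i\ne j}\frac{(k+\nu_j\pm\nu_i)}{(\nu_j\pm\nu_i)} .$$

By (d), $E\Psi_\nu=X\Psi_\nu$. If $\varphi$ is entire and invariant, so is $E\varphi$. Indeed, the difference vanishes at $2\varepsilon\nu_j=-1$, and an invariant function cannot have a simple pole on a mirror. The usual estimate for division by a fixed polynomial gives
$$|E\varphi(\nu)|\le C(1+|\nu|)^C\max_{|\nu'-\nu|\le2}|\varphi(\nu')|.\tag{2.1}$$

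With a suitable branch of the square root, on $C_m$ we have
$$\Delta^{1/2}\Psi_\nu=\prod_jx_j^{\beta/2}\prod_{i<j}(x_i-x_j)^k\sum_\varepsilon\prod_{j\le m}\frac{\varepsilon_je^{i\pi\varepsilon_j(\theta_j+\alpha/2)}}{2i\sqrt{\sigma_j}}\,\tilde F_\nu(x+i0\varepsilon).\tag{2.2}$$
By (c), this is invariant under $(\alpha,\theta)\mapsto(-\alpha,\theta+\alpha)$, as is $\mu$. So **in Theorem 2 we assume $\operatorname{Re}\alpha\le0$**. Also, (2.2) is real if the parameters are admissible and $\bar\nu\in W\nu$, because conjugation exchanges $\varepsilon$ and $-\varepsilon$.

**2.2. A first-order system.** Let $\Omega$ be the set of $t\in\mathbb C^N$ such that no $\gamma(t)$ is purely imaginary of modulus $\ge2\pi$. It is open and star-shaped.

**Lemma 1.** *The holomorphic solutions of $T_jG=\nu_jG$ near $0$ are the multiples of one function $G_\nu$ with $G_\nu(0)=1$. It is holomorphic on $\Omega$, and $|G_\nu(t)|\le C$ for $|t|\le c/(1+|\nu|)$.*

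*Proof.* The equation $\sum t_jT_jG=\langle\nu,t\rangle G$ reads
$$\Big(\sum t_j\partial_{t_j}+R\Big)G=\sum_{n\ge1}A_nG,\qquad R=\sum k_\gamma(1-s_\gamma),$$
where $A_n$ raises degrees by $n$. Use the $L^2$-norm on the torus $|t_j|=1$. Then $\|A_n\|\le (C+C|\nu|)^n$.

On homogeneous polynomials of degree $n$ we have $0\le\sum_j(1-s_{t_j})\le2n$, so $\operatorname{Re}(n+R)\ge n\min(1,2\operatorname{Re}\beta+2)$. Hence $G(0)=1$ determines the homogeneous parts of $G$, and the $n$-th part has norm at most $(C+C|\nu|)^n$, with a larger $C$. The series satisfies all the equations $T_jG=\nu_jG$ for nonnegative multiplicities [Op, §3], and therefore always, its coefficients being rational in the parameters.

By the definition of $T_j$, the vector $Y(t)=(G_\nu(w^{-1}t))_{w\in W}$ satisfies
$$dY=\Big[\Lambda(dt)+B(dt)-\sum_{\gamma>0}k_\gamma(1-S_\gamma)\,d\log\sinh\frac{\gamma(t)}2\Big]Y .\tag{2.3}$$
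Here $\Lambda(v)=\operatorname{diag}\langle w\nu,v\rangle$, the matrix $B(v)$ is independent of $t$ and $\nu$, and $(S_\gamma Y)_w=Y_{s_\gamma w}$. Solving (2.3) along rays extends $Y$ to $\Omega$. $\square$

Note that $0\le1-S_\gamma\le2$. Let $\operatorname{av}$ denote the mean of the coordinates. Then
$$F_\nu=\operatorname{av}Y,\qquad \partial_vF_\nu=\operatorname{av}\big((\Lambda(v)+B(v))Y\big).\tag{2.4}$$

**2.3. Verification of the boundary conditions.** On $C_m$ use coordinates $r_j>0$ given by $x_j=\cosh^2(r_j/2)$ for $j\le m$, and by $x_j=\cos^2(r_j/2)$, $r_j<\pi$, for $j>m$. The point $x+i0\varepsilon$ corresponds to $t^\varepsilon\in\Omega$, where
$$t_j^\varepsilon=r_j-i\pi\varepsilon_j\quad(j\le m),\qquad t^\varepsilon_j=i(\pi-r_j)\quad(j>m).$$
Let $Z$ be the combination (1.1) of the vectors $Y(t^\varepsilon)$. The system (2.3) is $2\pi i$-periodic in each variable. So $Z$ solves it, and (2.4) holds with $\Psi_\nu,Z$ in place of $F_\nu,Y$.

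Give $t_{m+1},\dots,t_N$ small positive decreasing real parts. For arbitrary odd integers $\varepsilon_j$,
$$\Phi_\lambda(t^\varepsilon)=\prod_{j\le m}e^{-i\pi\varepsilon_j(\lambda_j-\rho_j)}\,\Phi^{(m)}_\lambda,$$
with $\Phi^{(m)}_\lambda$ independent of $\varepsilon$. The number $\tau=\theta_j+\rho_j$ does not depend on $j$, which is the reason for the shifts in $\theta_j$. For regular $\nu$ we get
$$\Psi_\nu=\sum_{\lambda\in W\nu}c(\lambda)\prod_{j\le m}\frac{\sin\pi(\tau-\lambda_j)}{\sin\pi(\theta_j+\alpha)}\,\Phi_\lambda^{(m)} .\tag{2.5}$$
Call $\nu$ *generic* if $1,\nu_1,\dots,\nu_N$ are linearly independent over $\mathbb Q$.

**Lemma 2.** *Let $\nu$ be generic.*

a) *The function $\Psi_\nu|_{C_m}$ extends holomorphically to the points with $\operatorname{Re}r_j>0$, $|\operatorname{Im}r_j|<\pi$ for $j\le m$, and $0<r_j\le\pi$ for $j>m$. It is analytic in $x$ at the points of $\overline{C_m}$ with no coordinate equal to $1$.*

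b) *If $2\alpha\notin\mathbb Z$, then (1.2) holds with analytic $u,v$ near every point of $\overline{C_m}$ at which only $x_m$ equals $1$.*

*Proof.* a) For $\lambda\in W\nu$, the number $e^{2\pi i(\lambda_1+\dots+\lambda_m)}$ determines the set $\{\lambda_1,\dots,\lambda_m\}$, hence the product of sines in (2.5). Lagrange interpolation therefore gives a finite sum
$$\Psi_\nu=\sum_{n\ \rm odd}c_nF_\nu\big(t^{(n,\dots,n)}\big).\tag{2.6}$$
The arguments lie in $\Omega$ at all the stated points. Each term is even in $t_j$ for $j>m$, which gives analyticity at $x_j=0$.

b) Use (2.6) for $C_{m-1}$. In the variable $r_m$, the system (2.3) has a Fuchsian singularity at $0$ with exponents $0$ and $-2\alpha-1$. Its coefficients are holomorphic in the other variables. So $\Psi_\nu=F_0+r_m^{-2\alpha-1}F_1$ with holomorphic $F_0,F_1$.

Both summands solve $Df=\ell(\nu)f$. This equation is even in $r_m$ and has indicial roots $0$ and $-2\alpha$. Hence $F_0$ is even and $F_1$ is odd, which is the first line of (1.2). Continuing above and below $x_m=1$ and summing over $\varepsilon_m$ gives the second line. $\square$

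**2.4. The corners.** Put $\varkappa=2\operatorname{Re}\alpha+1$ and
$$Q(r)=\prod_{i<j}(r_i+r_j)^{-2k}\prod_jr_j^{-\max(\varkappa,0)} .$$

**Lemma 3.** *On bounded subsets of $C_m$, for all $\nu$,*
$$|\Psi_\nu|+|\nabla_r\Psi_\nu|\le Ce^{C|\nu|}Q .$$
*If $\varkappa\ge\frac12$, then also $|\Psi_\nu|\le Ce^{C|\nu|}Q\prod_j r_j^{1/(2N)}$.*

*Proof.* First suppose that the point is *separated*: $r_j-r_{j+1}\ge cr_j$ for $j<m$. Follow $Y(ut^\varepsilon)$ from $u=c/(1+|\nu|)$, where Lemma 1 applies, to $u=1$.

Choose the sign of each $\gamma=\gamma(t^\varepsilon)$ so that $0\le\operatorname{Im}\gamma\le2\pi$, and put $d_\gamma=|\gamma-2\pi i|$. Then
$$\frac d{du}\log\sinh\frac{u\gamma}2=\frac d{du}\log(u\gamma-2\pi i)+O(1/u),\qquad |u\gamma-2\pi i|\asymp d_\gamma+1-u .$$
Along a segment, $|u\gamma-2\pi i|$ first decreases and then increases. So its logarithm has total decrease $\log(1/d_\gamma)+O(1)$ and total increase $O(1)$. The argument varies by at most $\pi$. Taking Hermitian parts in (2.3) gives
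$$|Y(t^\varepsilon)|\le Ce^{C|\nu|}\prod_\gamma d_\gamma^{-2\max(\operatorname{Re}k_\gamma,0)} .$$
For the root $t_j$ we have $d_\gamma\ge\pi$, and for $2t_j$ we have $d_\gamma=2r_j$. Of the roots $t_i+t_j$ and $t_i-t_j$, one has $d_\gamma\ge\pi$ and the other has $d_\gamma\ge c(r_i+r_j)$. Thus $|Z|\le Ce^{C|\nu|}Q$ at separated points.

For an arbitrary point we may assume $\nu$ generic, by continuity. Replace $r_j$ by $r_j(u)=r_j(1+cu/j)$ for $j\le m$, where $|u|\le1$ and $c$ is small. By Lemma 2, $\Psi_\nu$ and its gradient are holomorphic on this disc. The coefficient of (2.3) on the disc is
$$O\Big(1+|\nu|+\sum_{i<j\le m}|u-u_{ij}|^{-1}\Big),$$
where $u_{ij}$ is the zero of $r_i(u)-r_j(u)$.

Choose a radius $\varrho\in[\frac12,1]$ at distance at least $1/(4N^2)$ from all $|u_{ij}|$. The point $r(\varrho)$ is separated and $Q(r(\varrho))\asymp Q(r)$. By Gronwall's inequality, the bound for $Z$ persists on continuation around the circle $|u|=\varrho$. Now (2.4) and the maximum principle give the first estimate.

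For the second, integrate the gradient along $r_j(s)=(1-s)r_j+s$, $0\le s\le\frac12$. With $r_*=\min r_j$ we have $Q(r(s))\le CQ(r)(r_*/s)^{1/2}$. This bounds both the integral and the value at $s=\frac12$ by $Ce^{C|\nu|}Q(r)\,r_*^{1/2}$. Finally, $r_*\le\prod r_j^{1/N}$. $\square$

Since $|x_i-x_j|\le C(r_i+r_j)^2$ on bounded sets,
$$Q^2|\Delta|\,dx\le C\prod_jx_j^{\operatorname{Re}\beta+1/2}\,r_j^{-|\varkappa|}\,dr_j .\tag{2.7}$$
We obtain the following.

**Corollary.** *Let $-1<\operatorname{Re}\alpha<1/(2N)$. On bounded sets, $e^{-C|\nu|}|\Psi_\nu|^2|\Delta|$ has an integrable majorant, independent of $\nu$ and locally independent of the parameters.*

By (2.1), the same holds for $[D,X]\Psi_\nu=(E\ell-\ell E)\Psi_\nu$.

**2.5. Symmetry of the boundary problem.** We have
$$(\tilde fDf-fD\tilde f)\,\Delta=\sum_j\partial_jJ_j,\qquad J_j=x_j(1-x_j)\,\Delta\,(\tilde f\partial_jf-f\partial_j\tilde f).$$
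Let $|\operatorname{Re}\alpha|<1$ and let $f,\tilde f$ have the form (1.2). Direct substitution shows that $Df$ has this form too, and that $J_m$ has the same limit from both sides of $x_m=1$, namely
$$\alpha\,\Delta_0\,(v\tilde u-u\tilde v),\qquad \Delta_0=(1-x_m)^{-\alpha}\Delta|_{C_{m-1}}.\tag{2.8}$$
For a function $\chi$ of one variable,
$$D(\chi(X)f)=\chi(X)Df+\chi'(X)[D,X]f+\chi''(X)\sum_j x_j(1-x_j)\,f.\tag{2.9}$$

**Lemma 4.** *Let $-1<\operatorname{Re}\alpha<1/(2N)$ and $\chi\in C_c^\infty(\mathbb R)$. For $f=\chi(X)\Psi_\nu$ and $\tilde f=\Psi_{\nu'}$ we have $\{Df,\tilde f\}=\{f,D\tilde f\}$.*

*Proof.* By the Corollary and (2.9), both sides are holomorphic in $\nu,\nu',\alpha$. So we may assume that $\nu,\nu'$ are generic, $2\alpha\notin\mathbb Z$ and $|\varkappa|<\frac12$.

Take a smooth $\zeta$ equal to $0$ near $0$ and to $1$ on $[1,\infty)$, and put
$$\zeta_\delta=\prod_{i<j}\zeta\big(\delta^{-4}((1-x_i)^2+(1-x_j)^2)\big).$$
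On the support of $\zeta_\delta$ at most one coordinate equals $1$. By Lemma 2, each $\partial_j(\zeta_\delta J_j)$ is integrable. Its integral in $x_j$ is zero, because $J_j$ is continuous at $x_j=1$ and vanishes at the ends of the interval.

Hence $\int\zeta_\delta\sum\partial_jJ_j\,dx=-\int\sum J_j\partial_j\zeta_\delta\,dx$. The gradient $\nabla_r\zeta_\delta$ is $O(1/\delta)$ and is supported where two of the $r_j$ are $O(\delta)$. By Lemma 3 and (2.7), the last integral is $O(\delta^{1-2|\varkappa|})$, which tends to $0$. $\square$

## 3. Estimates at infinity

**3.1. The surviving exponents.**

**Lemma 5.** *Let $\nu=(\xi,z)$ be regular, with $\xi\in\Xi_d$. In a nonzero term of (2.5), none of $\lambda_1,\dots,\lambda_m$ equals any $\xi_i$. If $d=N$, then $\lambda_j=-\xi_{N+1-j}$ for $j\le m$.*

*Proof.* The number $k+\xi_{i+1}-\xi_i$ is an integer $\le0$. So $c(\lambda)=0$ if $\lambda_j+\lambda_l$ or $\lambda_j-\lambda_l$ equals $\xi_{i+1}-\xi_i$ for some $j<l$.

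Take the least $i$ for which $\xi_i$ is among $\lambda_1,\dots,\lambda_m$. If $i=1$, a sine in (2.5) vanishes. If $i>1$, then either $-\xi_{i-1}$ is a coordinate of $\lambda$, or $\xi_{i-1}$ stands after position $m$. In both cases $c(\lambda)=0$.

Now let $d=N$. If $\lambda_j=-\xi_i$ with $i<N$, then the coordinate $\xi_{i+1}$ or $-\xi_{i+1}$ must stand before position $j$. The second claim follows by induction on $j$. $\square$

**3.2. Growth in the spectral parameter.**

**Lemma 6.** *Let $\Lambda$ be a diagonal $n\times n$ matrix and $A>0$. Suppose that $Z'=(\Lambda+K(s))Z$ for $s>0$, that $\|K(s)\|\le A(1+1/s)$, and that $Z(s)=O(e^{As})$ at infinity. Then $|Z(1)|\le C\delta^{-C}|Z(\delta)|$ for $0<\delta\le1$, with $C$ depending only on $A$ and $n$.*

*Proof.* Fix $s_0\le1$ and put $L=A(1+1/s_0)$. Some interval $(y,y+4L)$ with $0\le y\le4Ln$ contains no $\operatorname{Re}\Lambda_{ii}$. Split $Z=Z_++Z_-$ into the coordinates above and below this interval. For $s\ge s_0$,
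$$|Z_+|'\ge(y+4L)|Z_+|-L|Z|,\qquad |Z_-|'\le y|Z_-|+L|Z| .$$
If $|Z_+|>|Z_-|$ at some point, the difference $|Z_+|-|Z_-|$ increases from there on. Then $|Z_+|'\ge2L|Z_+|$, contrary to the growth assumption.

So $|Z_+|\le|Z_-|$ and $|Z_-|'\le(y+2L)|Z_-|$. As $Ls_0\le2A$, we get $|Z(s)|\le C|Z(s_0)|$ on $[s_0,2s_0]$. Now iterate. $\square$

For admissible parameters let $\Sigma$ be the set of all $(\xi,z)\in\mathbb C^N$ with $\xi\in\Xi_d$, $0\le d\le N$, and $|\operatorname{Re}z_j|\le1$. It contains the support of $\mu$. Put $\iota(\nu)=\sum|\operatorname{Im}\nu_j|$. Call an invariant entire function *tempered* if it is $O\big((1+|\nu|)^Ae^{\pi\iota(\nu)}\big)$ on $\Sigma$ for some $A$, and *rapid* if this holds for every real $A$.

**Lemma 7.** *The function $\nu\mapsto\Psi_\nu(x)$ is tempered, uniformly for $x$ in compact subsets of $C_m$ and locally uniformly in the parameters.*

*Proof.* By continuity in $k,\theta,z$ we may assume that $\nu=(\xi,z)$ is regular. Put $\delta=c/(1+|\nu|)$ and $v=(r_1,\dots,r_m,v_{m+1},\dots,v_N)$, where $\delta>v_{m+1}>\dots>v_N>0$. Consider $Z(s)$ along the rays $t(s)=sv+i\operatorname{Im}t^\varepsilon$.

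On the segment $u\,t(\delta)$, $\delta\le u\le1$, the real part of the term $\Lambda$ in (2.3) is at most $\pi\iota(\nu)+C$. The other terms are $O\big(1/u+1/(1-u+\delta)\big)$. So Lemma 1 gives
$$|Z(\delta)|\le C\delta^{-C}e^{\pi\iota(\nu)} .$$

Along the rays, $Z'=(\Lambda(v)+O(1+1/s))Z$, because $|\coth(y/2)|\le1+2/|\operatorname{Re}y|$. By Lemma 5, every nonzero term of (2.5) has $\operatorname{Re}\lambda_j\le1$ for $j\le m$. Therefore $\Psi_\nu$ and its derivatives are $O(e^{As})$, with $A$ independent of $\nu$.

It remains to pass from $\Psi_\nu$ to $Z$. The finite-dimensional space $\mathbb C[T]F_\nu$ contains a joint eigenvector of the $T_j$. After replacing $\nu$ by a point of $W\nu$, Lemma 1 gives $G_\nu=q(T)F_\nu$. By (a), $Z$ is then obtained from $\Psi_\nu$ by differential operators with periodic coefficients, bounded as $s\to\infty$. So $Z(s)=O(e^{As})$.

Apply Lemma 6 and let $v_{m+1},\dots,v_N\to0$. $\square$

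Let $\mathcal D=C_c^\infty(\bigcup C_m)$, and let $L^t$ denote the formal transpose with respect to $\{\cdot,\cdot\}$. For $f\in\mathcal D$,
$$p\cdot Uf=U(L_p^tf),\qquad E\,Uf=U(Xf).\tag{3.1}$$
On $\Sigma$ we have $\operatorname{Re}\sum\nu_j^4\ge c|\nu|^4-C$. Hence $Uf$ is rapid, with bounds continuous in $f$.

**3.3. Convergence of the integrals.**

**Lemma 8.** *Under the assumptions of Theorem 1, and for fixed $n_1,\dots,n_N$, the function $|\Psi_\xi|^2|\Delta|$ has an integrable majorant, locally independent of $\alpha,\beta,\theta$.*

*Proof.* By (2.2) we may assume $\operatorname{Re}\alpha<1/(2N)$. On $C_m$ put $\Theta=e^{(\xi_N+\rho_1)(r_1+\dots+r_m)}\Psi_\xi$. For regular $\xi$, Lemma 5 gives
$$\lambda_j-\rho_j=-\xi_N-\rho_1-(n_{N+1-j}-n_N)\qquad(j\le m)$$
in every nonzero term of (2.5). So for $l\le m$, the function $\Theta(r+u(e_1+\dots+e_l))$ is a power series in $e^{-u}$.

Say that there is a *gap* at $l<m$ if $r_l-r_{l+1}>1$, and at $m$ if $r_m>1$. The maximum principle, applied at each gap, gives
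$$|\Theta(r)|\le\max_y|\Theta(r'+iy)| .$$
Here $r'$ is the bounded point obtained by shrinking every gap to $1$, and $y=\sum y_l(e_1+\dots+e_l)$, summed over the gaps, with $|y_l|\le\pi$. By continuity this inequality holds without regularity and without the auxiliary real parts used in (2.5).

The proof of Lemma 3 applies to $\Psi_\nu(\,\cdot+iy)$. Indeed, the translation changes only roots whose real parts are bounded away from zero. So it changes $Z$ by a factor at most $Ce^{C|\nu|}$, and it keeps the arguments in (2.6) inside $\Omega$.

Thus $\Theta$ obeys the bounds of Lemma 3 with $\min(r_j,1)$ in place of $r_j$. For unbounded $x$, the estimate (2.7) acquires the factor $\prod_{j\le m}e^{2r_j\operatorname{Re}\rho_1}$. What remains is $\prod_{j\le m}e^{-2r_j\operatorname{Re}\xi_N}$, which gives convergence. $\square$

## 4. The spectral measure

In this section the parameters are admissible, $\operatorname{Re}\alpha\le0$, and $\eta_l=-a-(l-1)k$ for all $l\ge0$.

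**4.1. Positivity and size.** Note that $\xi_i\equiv\theta_{N+1-i}+a$ modulo $\mathbb Z$. For real $\alpha$, the inequality $\sigma_j>0$ means that $\theta_j$ and $\theta_j+\alpha$ lie between the same consecutive integers. If $a\le0$, this says
$$\theta_j+a\in(b,1+a)+\mathbb Z,\qquad\text{where } 0\le-a<\min(b,\tfrac12).\tag{4.1}$$
In particular $\xi_i>b$ in that case.

It follows that $h(\xi_i)>0$: the numerator is positive, and the two gamma factors of the denominator have the same sign. For imaginary $\alpha$ the gamma factors come in conjugate pairs. Also $g(\xi_i\pm\xi_j)>0$, since $\xi_i-\xi_j\ge k$. The factors containing $is$ are squared moduli.

After $q$ residues the cross factors of $\omega_m$ telescope. Each remaining variable then carries the one-variable factor
$$\frac{\Gamma(-\eta_{q+1}\pm z)\,\Gamma(b\pm z)}{\Gamma(\pm2z)}\cdot\frac{\Gamma(\eta_0\pm z)}{\Gamma(\eta_q\pm z)} .\tag{4.2}$$
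Its residue at $z=\eta_{q+1}>0$ is positive. By (4.1), if $\eta_l>0$ and $l\ge1$, then $\theta_j+a+\eta_l$ and $\theta_j+a-\eta_l$ lie strictly between the same consecutive integers. So $\sin\pi(\theta_m+a\pm\eta_l)>0$. Likewise $g(\xi_i\pm\eta_l)>0$, because $\xi_i-k\equiv\theta_{N-i}+a$ and $i<N$. Thus $\mu$ is positive.

Stirling's formula gives
$$M_{\xi,q}\le C(1+|\nu|)^Ce^{-2\pi\iota(\nu)} .\tag{4.3}$$
At $s_j=0$, the double zero of $1/\Gamma(\pm2is_j)$ absorbs the double pole that arises if $\eta_{q+1}=0$ or if $\theta_m+a\in\mathbb Z$. By (4.1) these cannot happen together.

Call the parameters *nonresonant* if $2\alpha\notin\mathbb Z$, all $2(\theta_j+a)\notin\mathbb Z$, and all $\eta_l\ne0$. Any admissible parameters can be approached by nonresonant ones so that $\theta+a$ is approached from below and $\operatorname{Re}a$ from above. Along such a sequence the index set of the components of $\mu$ is eventually constant, the densities converge almost everywhere, and (4.3) is uniform. We call this *the limit passage*.

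**4.2. Symmetry of the difference operator.**

**Lemma 9.** *Let the parameters be nonresonant, $\varphi$ rapid and $\psi$ tempered. Then $\int(\varphi E\psi-\psi E\varphi)\,d\mu=0$.*

*Proof.* The integrand is the sum of the terms
$$V_j(\varepsilon\nu)\big[\varphi(\nu+\varepsilon e_j)\psi(\nu)-\varphi(\nu)\psi(\nu+\varepsilon e_j)\big],$$
which we call *steps*. Every step with a nonzero coefficient stays in $\Sigma$, as will be seen. By (4.3) and Stirling's formula in (4.4) below, all sums and integrals converge absolutely and the contours may be shifted.

*Discrete coordinates.* A step violating $n_1\ge\dots\ge n_d$ has coefficient zero. So does every step in an $\eta_l$, except $\eta_q\to\eta_q-1$. Two opposite steps between points of $\Xi_d$ cancel, because
$$M_{\xi,q}\,V_i(\nu)=M_{\xi+e_i,q}\,V_i(-\nu-e_i).$$
This identity follows from
$$\frac{h(y+1)}{h(y)}=\frac{(y+1)(y+a)(y+b)}{y(y+1-a)(y+1-b)},\qquad \frac{g(y+1)}{g(y)}=\frac{g(-y-1)}{g(-y)}=\frac{(y+1)(y+k)}{y(y+1-k)} .$$
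There remain the steps $\xi_d\to\xi_d-1$ with $\xi_d<1$, and the steps $\eta_q\to\eta_q-1$.

*Continuous coordinates.* On a component with $n\ge1$ continuous variables, write the integral as $\frac1{(4\pi)^nn!}\int_{\mathbb R^n}$. The $2n$ continuous steps contribute equally. Their sum is $\frac1{2\pi i}\int_{i\mathbb R}I(z)\,dz$, integrated over the other $n-1$ variables $z'$ with the corresponding normalization, where
$$I(z)=M_{\xi,q}V\cdot\big[\varphi(z+1)\psi(z)-\varphi(z)\psi(z+1)\big].$$
Put $[y]=\Gamma(y+1+z)\Gamma(y-z)$ and $m=N-d$. By (4.2), up to a factor independent of $z$,
$$M_{\xi,q}V=\frac{[-\eta_{q+1}]\,[b]}{\Gamma(2z+2)\Gamma(-2z)\sin\pi(\theta_m+a\pm z)}\cdot\frac{[\eta_0]}{[\eta_q]}\prod_i\frac{[\xi_i+k]}{[\xi_i-k]}\prod_j\frac{[k\pm z_j']}{[\pm z'_j]} .\tag{4.4}$$
Hence $I(-1-z)=-I(z)$. Moving the contour to $\operatorname{Re}z=-1$ shows that $\frac1{2\pi i}\int_{i\mathbb R}I\,dz$ is half the sum of the residues in the strip. The poles come in pairs $z,-1-z$ with equal residues, and (4.4) allows only two pairs.

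The first is represented by $z=-\eta_{q+1}$ and occurs when $\eta_{q+1}>0$. Since $M_{\xi,q}$ is even in $z$, its residue there is $-M_{\xi,q+1}$. So this pole cancels the step $\eta_{q+1}\to\eta_{q+1}-1$ on the component $(\xi,q+1)$.

The second is represented by $z=-\zeta$, where $0<\zeta<1$ and $\zeta\equiv\theta_m+a$. If $(\xi,\zeta)\notin\Xi_{d+1}$, then $\xi_d-k-\zeta$ is a negative integer, and the zero of $1/[\xi_d-k]$ removes the pole. Otherwise we use two consequences of the reflection formula:
$$\operatorname{Res}_{z=\zeta}\frac{\sigma_m\,\Gamma(a\pm z)\Gamma(b\pm z)}{\Gamma(\pm2z)\sin\pi(\theta_m+a\pm z)}=h(\zeta),\qquad \frac{\Gamma(k\pm y)}{\Gamma(\pm y)}=g(y)\frac{\sin\pi y}{\sin\pi(y-k)} .$$
The second, with $y=\zeta+z_j$ and $y=\zeta-z_j$, produces $g(\zeta\pm z_j)$ and replaces $\theta_m$ by $\theta_{m-1}$ in the sines. Therefore
$$\operatorname{Res}_{z=\zeta}M_{\xi,q}=M_{(\xi,\zeta),q}.$$
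This residue commutes with those at the $\eta_l$, since the cross factors are regular there by (4.1). So the pole $-\zeta$ cancels the step $\zeta\to\zeta-1$ on the component $((\xi,\zeta),q)$.

Each remaining discrete step has now been cancelled exactly once. $\square$

## 5. Unitarity

**5.1. Two generators.** Let $\mathcal A$ be the unital algebra of differential operators generated by $D$ and $X$.

**Lemma 10.** *The algebra $\mathcal A$ contains all symmetric polynomials in $x$ and all the operators $L_p$.*

*Proof.* Let $\mathcal B$ consist of the invariant differential operators obtained by restricting sums $\sum f\,q(T)$ to invariant functions. By (a), it is an algebra containing $\mathcal A$ and the operators in question. Its principal symbols are $W$-invariant polynomials in $e^{t_j},e^{-t_j}$ and the cotangent variables $y_j$. By induction on the order, it suffices to show that the symbols of $\mathcal A$ span all such invariants.

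By the fundamental theorem on multisymmetric functions, these invariants are generated by the sums $\sum_ju(t_j,y_j)$ with $u(-t,-y)=u(t,y)$. The map $u\mapsto\sum_ju(t_j,y_j)$ preserves Poisson brackets. So it suffices to show that $1$, $y^2$ and $\cosh t$ generate all even $u$ as a Lie algebra.

The bracket of $y^2$ and $\cosh t$ gives $y\sinh t$. Brackets with $y\sinh t$ then give all $\cosh nt$. Repeated brackets with $y^2$ give $y^d(e^{nt}+(-1)^de^{-nt})$ for all $n\ge1$, $d\ge0$. Finally, for even $d$, the bracket of $\cosh t$ and $y^{d+1}\sinh t$ is a nonzero multiple of $y^d(\cosh2t-1)$, which gives $y^d$. $\square$

**5.2. The operator $U$ is isometric.** By Lemma 7 and (4.3), the form
$$b(f,\tilde f)=\int Uf\cdot U\tilde f\,d\mu$$
is continuous on $\mathcal D$. We prove that it equals $\{f,\tilde f\}$. By the limit passage we may assume that the parameters are nonresonant.

*Locality.* By (3.1) and Lemma 9, both $D$ and $X$ are symmetric for this form. Hence $b(Lf,\tilde f)=b(f,L^t\tilde f)$ for all $L\in\mathcal A$.

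The power sums $P_n=\sum x_j^n$, $1\le n\le N$, lie in $\mathcal A$ and are global coordinates on $\bigcup C_m$. The Schwartz kernel of the form is annihilated by all $P_n(x)-P_n(x')$. So $b(f,\tilde f)=\langle S,f\tilde f\Delta\rangle$ for a distribution $S$.

Each $[D,P_n]$ is a skew operator of first order. So $S$ is annihilated by the corresponding vector fields $\sum_jx_j^n(1-x_j)\partial_j$. These span the tangent space, and therefore $S$ is a constant $S_m$ on each $C_m$.

As (2.2) is real on the support of $\mu$, we get $\|Uf\|^2=\sum S_m\int_{C_m}|f|^2|\Delta|\,dx$. Thus $U$ extends boundedly to $\mathcal H$. By the Corollary, $Uf(\nu)=\{f,\Psi_\nu\}$ for all $f\in\mathcal H$ with bounded support.

*The constants are equal.* Take $f,\tilde f$ of the form (1.2), supported near an interior point of the wall $x_m=1$. By Lemma 2 and (2.8), $U(Df)=\ell\,Uf$ at generic $\nu$, hence at all $\nu$. The same holds for $\tilde f$. Therefore
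$$0=b(Df,\tilde f)-b(f,D\tilde f)=(S_{m-1}-S_m)\,\alpha\int_{x_m=1}\Delta_0\,(v\tilde u-u\tilde v).$$
Since $u,v,\tilde u,\tilde v$ are arbitrary, $S_{m-1}=S_m$.

*The constant is $1$.* On $C_N$ multiply all functions by $(\Delta\,dx/dr)^{1/2}$, so that the measure becomes $dr$. By (2.5), far from the walls $\Psi_\nu$ becomes $\sum_{\lambda\in W\nu}A(\lambda)e^{\langle\lambda,r\rangle}$ up to exponentially small terms, and $|A(is)|^2M_{\varnothing,0}(is)=1$.

Fix $s^0_1>\dots>s^0_N>0$ and a smooth $\chi$ of $L^2$-norm $1$, compactly supported in $r_1>\dots>r_N>0$. Put
$$f_R(r)=R^{-N/2}\chi(r/R)\,e^{-i\langle s^0,r\rangle}.$$
By (a) and (3.1), $\|(p-p(is^0))Uf_R\|\to0$ as $R\to\infty$, for every invariant $p$. The basic invariants separate orbits and define a proper map. So the mass of $|Uf_R|^2\mu$ outside any neighbourhood of $is^0$ tends to $0$.

In a small neighbourhood only the $N$-dimensional component of $\mu$ is present. There, uniformly,
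$$Uf_R(is)=A(is)\,R^{N/2}\,\widehat\chi\big(R(s-s^0)\big)+o(1).$$
The Euclidean Plancherel formula gives $\|Uf_R\|\to1$. Hence $S_N=1$.

So $U$ is isometric. Multiplication by $p$ is symmetric, and thus (3.1) also gives $L_p^t=L_p$.

**5.3. The operator $U$ is onto.** Let $\mathcal S$ be the algebra of invariant entire functions that are $O(e^{-A|\nu|})$ on the $A$-neighbourhood of $(\mathbb R\cup i\mathbb R)^N$, for every $A$. It contains $p(\nu)\exp(-\sum\nu_j^4)$ for all invariant $p$. It is stable under multiplication by $p$ and, by (2.1), under $E$.

By the Stone–Weierstrass theorem, $\mathcal S$ is dense in $C_0(\operatorname{supp}\mu)$. Multiplying by $\exp(-\sum\nu_j^4)$, we see that $\mathcal S$ is a core in $L^2(\mu)$ for multiplication by any $p$.

Define the space of wave packets $\mathcal E=U^*\mathcal S\subset\mathcal H$, where $U^*\varphi=\int\varphi(\nu)\Psi_\nu\,d\mu$. For $\varphi\in\mathcal S$,
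$$L_pU^*\varphi=U^*(p\varphi),\qquad XU^*\varphi=U^*(E\varphi).$$
The second identity is Lemma 9 with $\psi(\nu)=\Psi_\nu(x)$, followed by the limit passage. So $\mathcal E$ is stable under $\mathcal A$.

Let $f,\tilde f\in\mathcal E$. The Corollary allows us to integrate Lemma 4 in $\nu$ and $\nu'$. This gives
$$\{D(\chi(X/R)f),\tilde f\}=\{\chi(X/R)f,D\tilde f\}.$$
Take $\chi=1$ near $0$ and let $R\to\infty$. In (2.9), the functions $[D,X]f$ and $\sum x_j(1-x_j)f$ belong to $\mathcal E\subset\mathcal H$. Hence $\{Df,\tilde f\}=\{f,D\tilde f\}$.

Thus $D$ and $X$ are symmetric on $\mathcal E$. By Lemma 10 and $L_p^t=L_p$, so is every $L_p$. For the orthogonal projection $\Pi=UU^*$ this means
$$\int\Pi(p\varphi)\,\psi\,d\mu=\int(\Pi\varphi)\,p\psi\,d\mu\qquad(\varphi,\psi\in\mathcal S).$$
Since $\mathcal S$ is a core, $\Pi$ commutes with the spectral projections of all real $p$. These generate the maximal abelian algebra $L^\infty(\mu)$. So $\Pi$ is multiplication by the indicator of a set.

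At almost every $\nu$ outside this set, $Uf(\nu)=0$ for all $f$ in a countable dense subset of $\mathcal D$. This is impossible, because $\Psi_\nu=F_\nu\not\equiv0$ on $C_0$. Hence $\Pi=1$, which proves Theorem 2a). Part b) follows from the core property. $\square$

**5.4. The orthogonality relations.** For admissible parameters, each $\xi\in\Xi_N$ is an atom of $\mu$ of mass $H(\xi)$. The unitary operator $U^*$ takes its indicator to $H(\xi)\Psi_\xi$. Since (2.2) is real, this gives the formula of Theorem 1.

Now fix $k$ and the integer vectors $n,n'$. By Lemma 8, the integral is holomorphic in $(\alpha,\beta,\theta)$ on the domain of Theorem 1. This domain is a convex open set with the zeros of $\sigma_1\cdots\sigma_N$ removed, so it is connected. It contains a nonempty open set of real admissible parameters: take $\theta$ large with all $\theta_j\notin\mathbb Z$, and $\alpha$ small. Theorem 1 follows by analytic continuation. $\square$
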